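\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}\def\T{{\mathbb T}}\def\F{{\mathbb F}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Geometric Equivariant K-Homology for\\ Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second countable locally compact groups $G$ for which
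Baum-Douglas cycles compute $KK^G_*(C_0(X),B)$ for all $G$-finite proper
$G$-$CW$-complexes $X$ with manifold orbits and all separable coefficient
algebras $B$. They are the groups for which every such $X$ has enough
equivariant vector bundles. A Lie group has this property if and only if
$\pi_1(G)\otimes\Q$ injects into $H_2(BG';\Q)$ for some open subgroup $G'$ of
finite index. For $G=\T^2\rtimes SL_2(\Z)$ the isomorphism fails even when
$B=\C$. Nevertheless the geometric and analytic left-hand sides of the
Baum-Connes conjecture agree for every Lie group.
\end{abstract}

\section{Introduction}

The Baum-Connes conjecture was first posed for Lie groups with countably many
components, with a left-hand side built from proper $G$-manifolds \cite{BC}.
The version in use today \cite{BCH} applies to all locally compact groups and
is phrased in Kasparov's theory. Baum, Higson and Schick \cite{BHS} connected
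the two for discrete groups. They showed that if $G$ is countable and discrete
and $X$ is a $G$-finite proper $G$-$CW$-complex, then the index map
$$\mu\colon K^G_*(X)\longrightarrow KK^G_*(C_0(X),\C),$$
defined on the equivariant form of the Baum-Douglas group \cite{BD}, is an
isomorphism. This paper asks how far beyond discrete groups that theorem extends.

Once coefficients in a $G$-$C^*$-algebra $B$ are allowed, the question has a
complete answer (Theorem~\ref{main}). For a Lie group, $\mu$ is an isomorphism
for all $X$ and $B$ exactly when the Hurewicz map
$$\pi_1(G)\otimes\Q=\pi_2(BG')\otimes\Q\longrightarrow H_2(BG';\Q)$$
is injective for some open subgroup $G'$ of finite index. For a general locally
compact group the condition is that each compactly generated open subgroup be a
projective limit of such Lie groups. We call these groups \emph{tame}. They are
also exactly the groups for which every $X$ has enough equivariant vector
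bundles, as L\"uck and Oliver \cite{LO} proved for discrete groups. So the
supply of bundles used in \cite{BHS} is necessary as well as sufficient.

One might still hope that with $B=\C$ the theorem holds for every Lie group. We
shall disprove this for $G=\T^2\rtimes SL_2(\Z)$ (Theorem~\ref{counter}). The
class we construct is represented by no cycle at all, so no change in the
equivalence relation can repair the statement. We do not determine which
non-tame groups satisfy the theorem for $B=\C$ alone. On the other hand, the
failure does not reach the left-hand side of the Baum-Connes conjecture: its
definition by manifolds, $K$-theory classes and Gysin maps agrees with the
analytic one for every Lie group (Theorem~\ref{assembly}).

The proof of the main theorem has three parts. For a tame group we construct
vector bundles by passing to a space with finite stabilizers, where a theorem of
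Pardon \cite{Par} applies. Given enough bundles, we show that $X$ is a homotopy
retract of a manifold and apply Poincar\'e duality. For the converse we examine
a cycle that represents the identity of $C_0(X)$, for a specially built $X$. Its
manifold must have a small stabilizer, and localization at a torus then forces
tameness.

The isomorphism was previously known for compact Lie groups, by Baum,
Oyono-Oyono, Schick and Walter \cite{BOSW}, whose duality argument we follow in
the second part. Guo, Mathai and Wang \cite{GMW} proved it for almost connected
Lie groups, when $X$ is a manifold and $G/K$ is equivariantly $\Spin^c$ for a
maximal compact subgroup $K$. Guo and Mathai \cite{GM} proved Poincar\'e duality
in the geometric theory for linear Lie groups. For discrete groups there are
versions with commutative coefficients \cite{Rav} and with twists \cite{DGL}.
Emerson and Meyer \cite{EMc} describe $KK$-theory by correspondences, under
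hypotheses on vector bundles.

Enough bundles were known to exist for almost connected and linear groups
\cite{Phi2}, for discrete groups \cite{LO} and for prodiscrete groups
\cite{Sau}. Examples where they do not exist appear in \cite{Phi1,LO,Sau}.
Pardon \cite[Section~1]{Par} suggested that for stacks with compact Lie isotropy
groups the question should be purely cohomological. Our criterion is an answer
of this kind for the proper actions of a given Lie group, taken all together.

\section{Proper Actions}

Let $G$ be a second countable locally compact group with identity component
$G_0$. Lie groups may have countably many components. By a \emph{$G$-manifold}
we mean a smooth manifold with a continuous, proper, $G$-compact action by
diffeomorphisms. It is \emph{closed} if its boundary is empty. The stabilizer of
a component acts on that component smoothly through a Lie quotient
\cite[Chapter~V]{MZ}. Hence slices, collars, tubular neighborhoods and smooth
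approximation are available just as for proper actions of Lie groups
\cite{Pal,Kan}.

A \emph{$G$-complex} is a $G$-$CW$-complex with finitely many cells
$G/H\times D^k$, where $H$ is compact and $G/H$ is a manifold. The last
condition is automatic for Lie groups. It cannot be dropped in general, since no
nonempty $G$-manifold maps to an orbit that is not a manifold. The subgroups $H$
that it allows are closed under finite intersections, and by the Gleason-Yamabe
theorem there are arbitrarily small ones.

We write $\underline EG$ for the universal proper $G$-$CW$-complex. It is
characterized by the weak contractibility of the fixed sets of compact subgroups
\cite[Theorem~1.9]{Lu}. For a Lie group with finitely many components it is the
quotient by a maximal compact subgroup \cite{Ab}.

\begin{lemma}\label{structure}
Let $G$ be a Lie group, let $K$ be a maximal compact subgroup of $G_0$, let $N$
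be the normalizer of $K$ in $G$, and put $Q=N/K$. Then $G=G_0N$, and both $Q_0$
and $G/N$ are contractible. Compact subgroups of $Q$ are finite, and
$G\times_N\underline EQ$ is a model for $\underline EG$.
\end{lemma}

\begin{proof}
Conjugacy of maximal compact subgroups gives $G=G_0N$. Let $H\subseteq G$ be
compact. Put $G_H=HG_0$ and $N_H=N\cap G_H$, and let $K_H\supseteq K$ be a
maximal compact subgroup of $G_H$. Then $K_H\cap G_0=K$, so $K_H\subseteq N_H$
and $(G_H/K_H)^K=N_H/K_H$. Since $G_H/K_H$ is universal for $G_H$, it follows
that $N_H/K_H$ is universal for the open subgroup $N_H/K$ of $Q$. Therefore, as
$G_H$-spaces,
$$G\times_N\underline EQ=G_H\times_{N_H}\underline EQ\simeq
G_H\times_{N_H}(N_H/K_H)=G_H/K_H,$$
and the $H$-fixed set is contractible.

The case $H=1$ shows that $(N\cap G_0)/K$ is contractible, so this group is
$Q_0$. It has no nontrivial compact subgroup, because $K$ is maximal. Finally,
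$G_0/K\to G/N$ is a fiber bundle with contractible total space and fiber $Q_0$.
\end{proof}

In particular $BN\to BG$ is a homotopy equivalence, and
$$H^2(BG_0;\Q)=H^2(BK;\Q)=\Hom(K,\T)\otimes\Q .$$

\begin{definition}
A Lie group $G$ satisfies \emph{condition $(\ast)$} if
$H_2(BG_0;\Q)\to H_2(BG';\Q)$ is injective for some open subgroup $G'$ of finite
index. A locally compact group is \emph{tame} if each compactly generated open
subgroup $H$ has arbitrarily small compact normal subgroups $C$ such that $H/C$
is a Lie group satisfying $(\ast)$.
\end{definition}

\begin{lemma}\label{Lie-tame}
A Lie group is tame if and only if it satisfies $(\ast)$.
\end{lemma}

\begin{proof}
Any $G'$ as in $(\ast)$ acts trivially on $H_2(BG_0;\Q)=\pi_1(G)\otimes\Q$. By
the transfer, $(\ast)$ therefore holds if and only if the kernel of the action
of $G$ on this space has finite index and can serve as $G'$.

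Condition $(\ast)$ passes to open subgroups. Conversely, suppose that it holds
for all compactly generated open subgroups. The image of $G$ in
$\Aut(\pi_1(G)/\text{torsion})$ is then locally finite. So it is finite, because
finite subgroups of $GL_n(\Z)$ have bounded order. The kernel $G'$ is the
directed union of its compactly generated open subgroups, and homology commutes
with this union.
\end{proof}

\begin{example}
Discrete groups, almost connected groups and Lie groups with finite fundamental
group are tame.

So is any Lie group with a finite-dimensional representation whose kernel
contains no circle. Indeed a subgroup of finite index in $N$ preserves each
$K$-isotypical summand, and the determinants of these summands span
$\Hom(K,\T)\otimes\Q$. This covers linear Lie groups. Using the adjoint
representation, it covers every Lie group whose identity component has no
central circle.
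\end{example}

\begin{example}
The groups $SL_2(\Q_p)$, and $\T^n\rtimes\Gamma$ with
$\Gamma\subseteq GL_n(\Z)$ infinite, are not tame.

Tameness can also fail when the action on $\pi_1$ is trivial. Let
$P=\R\times\Z^2$ with product
$(r,m,n)(r',m',n')=(r+r'+mn',m+m',n+n')$, and let $\chi(r,m,n)=e^{2\pi ir}$. The
kernel of $\chi$ is the integral Heisenberg group, so $c_1(\chi)$ generates
$H^2(BP;\Z)=\Z$. Form $G=(\T\times P)\rtimes\Z$, the generator acting by
$(w,p)\mapsto(w\chi(p),p)$. It sends the generator $v$ of $H^2(B\T)$ to
$v+c_1(\chi)$ and fixes $H^2(BP)$. Thus every class in $H^2(BG;\Q)$ vanishes on
$B\T$, and $(\ast)$ fails by the proof of Lemma~\ref{Lie-tame}.
\end{example}

\section{Equivariant Geometric K-Homology}

For a locally compact proper $G$-space $Y$ and a separable $G$-$C^*$-algebra
$B$, put
$$K_G^*(Y;B)=K_*\bigl((C_0(Y)\otimes B)\rtimes G\bigr).$$
We omit $B$ when it is $\C$. An equivariant embedding $i$ of $\Spin^c$-manifolds
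with even codimension has a Gysin map $i_!$, namely the Thom isomorphism of the
normal bundle followed by extension by zero.

Let $V$ be a $G$-$\Spin^c$-bundle of even rank over $M$. We write
$\pi\colon\widehat M\to M$ for the sphere bundle of $\R\oplus V$, and
$\iota\colon M\to\widehat M$ for its north pole section. Conventions on
$\Spin^c$-structures are those of \cite[Section~3]{BHS}.

\begin{definition}
A \emph{cycle} for $(X;B)$ is a triple $(M,a,f)$, where $M$ is a closed
$\Spin^c$ $G$-manifold, $a\in K^0_G(M;B)$, and $f\colon M\to X$ is a $G$-map.
The group $K^G_*(X;B)$, graded by the parity of $\dim M$, consists of cycles
under disjoint union, modulo three relations.
\begin{enumerate}[\rm (a)]
\item $(M,a_1+a_2,f)\sim(M,a_1,f)\sqcup(M,a_2,f)$.
\item Bordant cycles are equivalent. The class $a$ and the map $f$ are required
to extend over the bordism.
\item $(M,a,f)\sim(\widehat M,\iota_!a,f\pi)$ for every $V$ as above.
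\end{enumerate}
\end{definition}

Unless stated otherwise, a \emph{$G$-bundle} is an equivariant complex vector
bundle of finite rank. A $G$-compact proper $G$-space $X$ \emph{has enough
bundles} if every irreducible representation of every stabilizer $G_x$ occurs in
the fiber at $x$ of some $G$-bundle. This has two standard consequences.
\begin{enumerate}[\rm (V1)]
\item If $Y$ is $G$-compact and maps to $X$, then $Y$ has enough bundles, and
each $G$-bundle on $Y$ is a summand of one pulled back from $X$. This follows
from Frobenius reciprocity and a partition of unity; compare
\cite[Section~5]{BHS}.
\item $K^0_G(X)$ is the Grothendieck group of $G$-bundles
\cite[Section~6]{EMr}.
\end{enumerate}

The cycles of \cite{BHS} carry a $G$-bundle in place of $a$, and their
modification differs from (c) by a cycle that bounds the ball bundle
\cite[Section~3]{BOSW}. So the group defined there always maps to
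$K^G_*(X;\C)$. By (V1) and (V2), this map is an isomorphism when $X$ has enough
bundles.

The next lemma is taken, with its proof, from the compact case \cite{BOSW}.

\begin{lemma}\label{push}
Let $i\colon M\to M'$ be an embedding of closed $\Spin^c$ $G$-manifolds of even
codimension, and let $h\colon M'\to X$ be a $G$-map. Then
$(M,a,hi)\sim(M',i_!a,h)$.
\end{lemma}

\begin{proof}
Let $V$ be the normal bundle. Remove an open tubular neighborhood of
$\{\frac12\}\times M$ from $[0,1]\times M'$. The result $W$ is a bordism from
$\widehat M\sqcup(\{0\}\times M')$ to $\{1\}\times M'$. It contains
$[\frac12+\varepsilon,1]\times M$ as a neat submanifold, which meets
$\widehat M$ in the north pole section. The Gysin image of $a$ from this
submanifold restricts to $\iota_!a$, $0$ and $i_!a$ on the three parts of the
boundary. The composition $W\to M'\to X$ is homotopic on $\widehat M$ to
$hi\pi$. Now use relations (a), (b) and (c).
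\end{proof}

\section{Equivariant Kasparov Theory}

Let $M$ be a closed $\Spin^c$ $G$-manifold, with Dirac class
$[M]\in KK^G_{\dim M}(C_0(M),\C)$. By \cite[Theorem~4.2]{EMr},
$$K^0_G(M;B)\cong KK^{G\ltimes M}_0\bigl(C_0(M),C_0(M)\otimes B\bigr).$$
Forgetting the structure over $M$ and composing with $[M]\otimes1_B$ sends a
class $a$ to a class $a\cap[M]\in KK^G_{\dim M}(C_0(M),B)$. We use three known
facts.
\begin{enumerate}[\rm (K1)]
\item The map $a\mapsto a\cap[M]$ is an isomorphism. This is the second
Poincar\'e duality isomorphism of \cite[Sections 6 and 7]{EMd}, which extends
that of \cite{Kas}.
\item $i_*(a\cap[M])=i_!(a)\cap[M']$ for $i$ as in Lemma~\ref{push}.
\item If $M=\partial W$ and $a$ extends over $W$, then $a\cap[M]$ maps to zero
in $KK^G_*(C_0(W),B)$.
\end{enumerate}
The last two are the usual compatibilities of Dirac classes with Thom classes
and with boundaries; compare \cite[Section~3]{BOSW}. They show that
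$\mu(M,a,f)=f_*(a\cap[M])$ defines a homomorphism
$$\mu\colon K^G_*(X;B)\longrightarrow KK^G_*(C_0(X),B).$$
We can now state our two principal results.

\begin{theorem}\label{main}
For a second countable locally compact group $G$ the following are equivalent.
\begin{enumerate}[\rm (a)]
\item The map $\mu$ is an isomorphism for every $G$-complex $X$ and every
separable $G$-$C^*$-algebra $B$.
\item For every $G$-complex $X$, the identity element of
$KK^G_0(C_0(X),C_0(X))$ is in the image of $\mu$.
\item Every $G$-complex has enough bundles.
\item The group $G$ is tame.
\end{enumerate}
\end{theorem}

In particular the theorem of \cite{BHS}, with its original cycles, holds for
every tame group.

\begin{theorem}\label{counter}
For $G=\T^2\rtimes SL_2(\Z)$ there is a $G$-complex $X$ such that the cokernel
of $\mu\colon K^G_1(X;\C)\to KK^G_1(C_0(X),\C)$ contains an element of infinite
order.
\end{theorem}

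In Theorem~\ref{main} it is trivial that (a) implies (b). The next three
sections prove that (d) implies (c), that (c) implies (a), and that (b) implies
(d).

\section{Equivariant Vector Bundles}

We write $H^*_N(Y)$ for the cohomology of the Borel construction
$EN\times_NY$. The following fact about line bundles is well known.

\begin{lemma}\label{lines}
If $N$ is a Lie group and $Y$ is an $N$-complex, then every class
$c\in H^2_N(Y;\Z)$ is the first Chern class of an $N$-line bundle.
\end{lemma}

\begin{proof}
Let $Y$ be obtained from $Y'$ by attaching $N/H\times D^k$. By induction on the
number of cells, assume that $c|_{Y'}=c_1(\mathcal L)$. Since
$H^2(BH;\Z)=\Hom(H,\T)$ and $H^1(BH;\Z)=0$, a line bundle on
$N/H\times S^{k-1}$ is determined by its first Chern class. As $c$ extends over
the cell, so does $\mathcal L$.

The difference $c-c_1(\mathcal L)$ now comes from
$H^2_N(Y,Y';\Z)=H^{2-k}(BH;\Z)$, which vanishes unless $k$ is $0$ or $2$. For
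$k=0$ the difference is realized by a character of $H$. For $k=2$ it is realized
by a line bundle pulled back along the collapse map $Y\to S^2$.
\end{proof}

\begin{theorem}[{Pardon \cite[Theorem~1.1]{Par}}]\label{pardon}
Let a Lie group $N$ act properly and cocompactly, with finite stabilizers, on a
locally compact space $P$. There is an $N$-bundle on $P$ each of whose fibers is
a nonzero multiple of the regular representation of the stabilizer.
\end{theorem}

Pardon's statement is about orbispaces. It applies here because, by the slice
theorem, the quotient stack of $P$ is a compact separated orbispace.

\begin{theorem}\label{bundles}
If $G$ is tame, then every $G$-complex $X$ has enough bundles.
\end{theorem}

\begin{proof}
We begin with some reductions. We may assume that $X/G$ is connected. Then
$X=G\times_HX'$, where $X'$ is a component and its stabilizer $H$ is open and
compactly generated. A sufficiently small compact normal subgroup of $H$ acts
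trivially on $X'$, and also in any one given irreducible representation of a
stabilizer. So we may assume that $G$ is a Lie group satisfying $(\ast)$.

By Lemma~\ref{structure}, $X$ maps to $G\times_NY$ for some $Q$-complex $Y$. It
suffices to show that $Y$ has enough $N$-bundles. Bundles can be induced from
subgroups of finite index, so by $(\ast)$ we may assume that
$H^2(BN;\Q)\to H^2(BK;\Q)$ is onto. The group $N$ then acts trivially on the
center of the Lie algebra $\mathfrak k$.

Pull back classes from $BN$ to $H^2_N(Y;\Q)=H^2_N(Y;\Z)\otimes\Q$, clear
denominators, and apply Lemma~\ref{lines}. We obtain Hermitian $N$-line bundles
$\mathcal L_1,\dots,\mathcal L_n$ on $Y$, on whose fibers $K$ acts by characters
that form a basis of $\Hom(K,\T)\otimes\Q$. Let $A$ be the compact group
$\Aut([\mathfrak k,\mathfrak k])$, on which $N$ acts by left translation through
the adjoint action. Using the unit circle bundles, put
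$$P=S(\mathcal L_1)\times_Y\dots\times_YS(\mathcal L_n)\times A .$$
The homomorphism $K\to\T^n\times A_0$ is onto and has finite kernel. Hence $K$
acts on each fiber $P_y$ with finite stabilizers and finitely many orbits, all
of them open. Since $Q$ has finite stabilizers on $Y$, the group $N$ has finite
stabilizers on $P$. Let $E$ be a bundle on $P$ as in Theorem~\ref{pardon}.

Let $y_0\in Y$, and let $\rho$ be an irreducible representation of $N_{y_0}$.
Because $A/A_0$ is finite, a subgroup of finite index in $N$ acts on $K$ by
inner automorphisms. So the $N$-conjugates of the irreducible constituents of
$\rho|_K$ form a finite set $\Omega$.

For $y\in Y$ let $V_y$ be the sum of the $K$-isotypical subspaces, with types in
$\Omega$, of the space of sections of $E$ over $P_y$. It is finite-dimensional
by Frobenius reciprocity. Locally over $Y$, both $P$ and $E$ are
$K$-equivariantly products, so the spaces $V_y$ form an $N$-bundle.

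Finally let $p\in P_{y_0}$. The sections supported on the open and closed set
$N_{y_0}p$ form the representation induced from $E_p$. As $E_p$ contains the
regular representation of $N_p$, this induced representation contains $\rho$.
Therefore $V_{y_0}$ contains $\rho$.
\end{proof}

\section{Retracts of Manifolds}

\begin{lemma}\label{embed}
Let $g$ be a smooth $G$-map from a closed $G$-manifold $M$ into the interior of
a $G$-manifold $W$ that has enough bundles. Then $g$ lifts to an equivariant
embedding of $M$ into a $G$-bundle over $W$.
\end{lemma}

\begin{proof}
Cover $g(M)$ by finitely many tubes $U_i=G\times_{H_i}S_i$, with $S_i$ an open
ball. Choose smooth invariant functions $\varphi_i$, supported in $U_i$, with no
common zero on $g(M)$. Then $g^{-1}(U_i)=G\times_{H_i}M_i$, where
$M_i=g^{-1}(S_i)$.

The support of $\varphi_ig$ meets $M_i$ in a compact set. By the Mostow-Palais
theorem there is a smooth $H_i$-map $\sigma_i$ from $M_i$ to a representation
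$V_i$ that is an injective immersion on this set. Choose a $G$-bundle $E_i$ on
$W$ whose fiber at the center of $S_i$ contains $V_i$. Then $E_i|_{S_i}$
contains $S_i\times V_i$, so $\sigma_i$ determines an equivariant lift
$s_i\colon g^{-1}(U_i)\to E_i$ of $g$. The map
$m\mapsto(\varphi_i(g(m))s_i(m))_i$ into $\bigoplus E_i$ is a proper injective
immersion.
\end{proof}

The next proof is an equivariant form of the classical thickening of a complex
by handles.

\begin{proposition}\label{retract}
Let $X$ be a $G$-complex with enough bundles, and let $j\in\Z/2\Z$. Then $X$ is
an equivariant homotopy retract of a closed $\Spin^c$ $G$-manifold whose
components have dimension $j$ modulo $2$.
\end{proposition}

\begin{proof}
We first show, by induction on the cells, that $X$ is $G$-homotopy equivalent to
a $G$-manifold with boundary. Let $X=X'\cup_\phi(G/H\times D^k)$, and let
$r\colon W\to X'$ be an equivalence from a $G$-manifold. The case $k=0$ is
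trivial. Otherwise put $\Sigma=G/H\times S^{k-1}$, and choose a smooth $G$-map
$\psi$ from $\Sigma$ to the interior of $W$ with $r\psi\simeq\phi$.

We are free to replace $W$ by the disk bundle of any real $G$-bundle, with
corners smoothed, and we do so three times. By Lemma~\ref{embed}, the first
replacement makes $\psi$ an embedding. By (V1), the second arranges that
$TW\cong r^*E$ for a real $G$-bundle $E$ defined on all of $X$.

Call a bundle on $\Sigma$ \emph{constant} if it is pulled back from $G/H$. Every
bundle pulled back from $X$ by $r\psi$ is constant, since $\phi$ extends over
the cell. So if $\nu$ is the normal bundle of $\psi$, then both
$T\Sigma\oplus\R$ and $\nu\oplus T\Sigma\oplus\R$ are constant. Choose a real
$G$-bundle $E'$ on $X$ whose pullback to $\Sigma$ is the sum of
$T\Sigma\oplus\R$ and a constant bundle. The third replacement, by the disk
bundle of $r^*E'$, makes the normal bundle constant. Let the $H$-representation
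$U$ be its fiber.

We can now attach the handle $G\times_H(D^k\times D(U))$ to $W\times[0,1]$ along
$\psi(\Sigma)\times\{1\}$. The result is $G$-homotopy equivalent to $X$, which
completes the induction.

Given a $G$-manifold $W\simeq X$, replace it by the disk bundle of $TW$. This is
almost complex, hence $\Spin^c$ and even-dimensional. The closed manifold
$\partial(W\times[0,1])$ retracts onto $W$. If $j$ is odd, multiply it by a
circle.
\end{proof}

\begin{theorem}\label{iso}
If the $G$-complex $X$ has enough bundles, then $\mu$ is an isomorphism for $X$
and every $B$.
\end{theorem}

\begin{proof}
Fix the degree $j$. Take $M'$ as in Proposition~\ref{retract}, with maps
$s\colon X\to M'$ and $r\colon M'\to X$ such that $rs\simeq\mathrm{id}$. Given
$\alpha\in KK^G_j(C_0(X),B)$, use (K1) to write $s_*\alpha=b\cap[M']$. Then
$\alpha=\mu(M',b,r)$, so $\mu$ is onto.

Let $(M,a,f)$ be a cycle of degree $j$. By (V1) and Lemma~\ref{embed}, a smooth
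map homotopic to $sf$ lifts to an embedding $i$ of $M$ into a $G$-bundle $V$
over $M'$. Identify $V$ with the complement of the south pole section in the
sphere bundle $\widehat{M'}$. The class $i_!a$ comes from $K^0_G(V;B)$, so by
the Thom isomorphism $i_!a=\iota_!b$ for some $b\in K^0_G(M';B)$. Since
$r\pi i\simeq f$, Lemma~\ref{push} gives
$$(M,a,f)\sim(\widehat{M'},\iota_!b,r\pi)\sim(M',b,r).$$
By (K2),
$$b\cap[M']=\pi_*i_*(a\cap[M])=s_*\mu(M,a,f).$$
If $\mu(M,a,f)=0$, then $b=0$ by (K1), and the cycle is equivalent to zero.
\end{proof}

\section{Proof of the Main Theorem}

It remains to prove that (b) implies (d). Throughout this section $G$ satisfies
(b).

Condition (b) passes to every open subgroup $H$. Indeed, let $X'$ be an
$H$-complex, and take a cycle $(M,a,f)$ that represents the identity for
$G\times_HX'$. Restrict it to $H$ and cut it down to $f^{-1}(X')$ and $C_0(X')$.
The result represents the identity for $X'$.

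So we may assume that $G$ is compactly generated. We shall prove that $G$ has
arbitrarily small compact normal subgroups with Lie quotients, and that all such
quotients satisfy $(\ast)$.

For an even-dimensional closed $\Spin^c$ $G$-manifold $M$ and a locally compact
proper $G$-space $Z$, the descent of $[M]\otimes1$ is the families index
$$\ind\colon K^0_G(M\times Z)\longrightarrow K^0_G(Z).$$
If $(M,a,f)$ is a cycle for $(X;C_0(X))$, then the descent of $\mu(M,a,f)$ sends
the class of a $G$-bundle $E$ on $X$ to $\ind(f^*E\cdot a)$.

If a compact subgroup $S$ fixes $z\in Z$, restriction along $G/S\to Z$ gives
classes $\xi_z\in R(S)$ for $\xi\in K^0_G(Z)$, and $b_z\in K^0_S(M)$ for
$b\in K^0_G(M\times Z)$. The class $\ind(b)_z$ is the $S$-equivariant index of
$b_z$. Taking $S$ trivial defines the \emph{rank} of $\xi$ at $z$.

\begin{lemma}\label{key}
Let $z$ be a point in the $0$-skeleton of a $G$-complex $Z$, and let
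$L\subseteq G_z$ be a closed subgroup such that $G/L$ is a manifold. There are
an even-dimensional closed $\Spin^c$ $G$-manifold $M$, with $M/G$ connected, and
a class $b\in K^0_G(M\times Z)$ such that
\begin{enumerate}[\rm (i)]
\item the stabilizer of some point of $M$ is contained in $L$;
\item $\ind(b)$ has nonzero rank at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\colon S^2\to S^2$ have degree two. Let $X$ be the double mapping cylinder
of
$$Z\times S^2\longleftarrow G/L\times S^2\longrightarrow G/L\times S^2,$$
where the maps send $(gL,p)$ to $(gz,p)$ and to $(gL,q(p))$. Every point of $X$
outside $Z\times S^2$ has stabilizer conjugate to $L$.

For $\xi\in K^0_G(X)$ let $d(\xi)$ be the first Chern number of $\xi$ on
$\{z\}\times S^2$. The inclusion of this sphere factors up to homotopy through
$q$, so \emph{$d(\xi)$ is always even}.

Let $\eta$ be the line bundle of degree one on $S^2$, and put $\beta=[\eta]-1$.
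The bundle $\eta^2$ on $Z\times S^2$ and the bundle $\eta$ on the other end glue
to a $G$-line bundle $\mathcal L$ on $X$. The class $\xi=[\mathcal L]-1$
restricts to $2\beta$ on $Z\times S^2$, and $d(\xi)=2$.

Let $(M,a,f)$ represent the identity of $C_0(X)$. Write it as the disjoint union
of cycles $(M_i,a_i,f_i)$ with $M_i/G$ connected. Then
$$\xi=\sum_i\ind(f_i^*\xi\cdot a_i).$$
If $f_i(M_i)\subseteq Z\times S^2$, then $f_i^*\xi=2f_i^*\beta$. In that case
the $i$th term is twice a class on $X$, so its value under $d$ is divisible by
$4$. Since $d(\xi)=2$, there is an $i$ such that $f_i(M_i)$ is not contained in
$Z\times S^2$ and $d$ is nonzero on the $i$th term.

This $M_i$ satisfies (i). Restrict $f_i^*\xi\cdot a_i$ to
$M_i\times Z\times S^2$, and write the restriction as $b_0+b\beta$ with
$b_0,b\in K^0_G(M_i\times Z)$. The rank of $\ind(b)$ at $z$ is the value of $d$
on the $i$th term, which gives (ii).
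\end{proof}

\begin{proposition}\label{proLie}
The group $G$ has arbitrarily small compact normal subgroups $C$ such that $G/C$
is a Lie group.
\end{proposition}

\begin{proof}
Let $L$ be any compact subgroup with $G/L$ a manifold. The stabilizer of the
component of $z=eL$ is open, so together with finitely many elements $g_i$ it
generates $G$. Join $L$ to each $g_iL$ by a cell
$G/(L\cap g_iLg_i^{-1})\times D^1$. This gives a connected $G$-complex $Z$. Take
$M$ and $b$ from Lemma~\ref{key}, and let $G/G'$ be the set of components of $M$.

The index along the components of $M$ is a class in $K^0_G(G/G'\times Z)$. Its
rank is a locally constant, $G$-invariant function with $G$-compact support.
Since $Z$ is connected, this function is constant. Its sum over
$G/G'\times\{z\}$ is the rank of $\ind(b)$, so the constant is not zero. Thus
$G/G'\times Z$ is $G$-compact, and by properness $G/G'$ is finite.

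So $M$ has finitely many components, and $G$ acts on it through a Lie group. By
(i), the kernel of the action is contained in $L$.
\end{proof}

We need two lemmas about Lie groups, neither of which uses (b). Let $K$ be a
compact connected normal subgroup of a Lie group $N$, and suppose that $K$ acts
trivially on a connected $N$-complex $Y$. Let $T$ be the identity component of
the center of $K$. Define the $N$-invariant subspace
$$\Lambda(Y)\subseteq H^2(BK;\Q)=\Hom(T,\T)\otimes\Q$$
to be the union of the images of $H^2_{N'}(Y;\Q)$ under restriction to a point,
as $N'$ runs over the open subgroups of finite index in $N$.

\begin{lemma}\label{weights}
If $\xi\in K^0_N(Y)$ and $y\in Y$, then every weight of $\xi_y\in R(T)$ lies in
$\Lambda(Y)$.
\end{lemma}

\begin{proof}
The class $\xi_y\in R(K)$ is locally constant in $y$. It is therefore constant,
and hence $N$-invariant. Suppose that an irreducible representation $V$ of $K$
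occurs in it with multiplicity $m\ne0$. The stabilizer $N'$ of the class of $V$
is then open and of finite index.

The $V$-isotypical projection is a central multiplier of $C_0(Y)\rtimes N'$. It
cuts out a class $\xi'\in K^0_{N'}(Y)$ with $\xi'_y=m[V]$. Pulling $\xi'$ back
to the finite subcomplexes of the Borel construction defines
$c_1(\xi')\in H^2_{N'}(Y;\Q)$. This class restricts to $m\dim V$ times the
weight by which $T$ acts on $V$.
\end{proof}

\begin{lemma}\label{criterion}
Let $G_1$ be a compactly generated Lie group, with $K$, $N$ and $Q$ as in
Lemma~\ref{structure}. If $\Lambda(Y)=H^2(BK;\Q)$ for every connected
$Q$-complex $Y$, then $G_1$ satisfies $(\ast)$.
\end{lemma}

\begin{proof}
As $Q$ is compactly generated, $\underline EQ$ is a directed union of connected
$Q$-complexes $Y$. A class restricted from $H^2_{N'}(Y;\Q)$ is $N'$-invariant,
so $N$ acts on $H^2(BK;\Q)$ through a finite group. Let $N'$ now be the kernel
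of this action.

By the transfer, $H^2_{N'}(Y;\Q)\to H^2(BK;\Q)$ is onto for every $Y$. Dually,
$H_2(BK;\Q)$ injects into $H_2(EN'\times_{N'}Y;\Q)$. Since $\underline EQ$ is
contractible, the direct limit of these groups is $H_2(BN';\Q)$. So $N$
satisfies $(\ast)$, and hence so does $G_1$.
\end{proof}

\begin{proposition}
If $C\subseteq G$ is a compact normal subgroup and $G_1=G/C$ is a Lie group,
then $G_1$ satisfies $(\ast)$.
\end{proposition}

\begin{proof}
Let $K_1$, $N_1$ and $Q_1$ be attached to $G_1$ as in Lemma~\ref{structure}, and
let $Y$ be a connected $Q_1$-complex. We verify the hypothesis of
Lemma~\ref{criterion}. Put $Z=G_1\times_{N_1}Y$, choose $z$ in the $0$-skeleton
of $Y$, and take $M$ and $b$ from Lemma~\ref{key} with $L=C$.

Proposition~\ref{proLie} provides small compact normal subgroups $C'\subseteq C$
with Lie quotients. If $C'$ is small enough, it acts trivially on $M$ and on its
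spinor bundle. Moreover $C_0(M\times Z)\rtimes G$ is the direct limit of its
summands $C_0(M\times Z)\rtimes G/C'$. So we may regard $M$ and $b$ as
equivariant for a Lie group $G_2=G/C'$.

Put $D=C/C'$. Let $N_2\subseteq G_2$ be the preimage of $N_1$, and let $K_2$ be
the identity component of the preimage of $K_1$. Then $G_2=(G_2)_0N_2$ and
$Z=G_2\times_{N_2}Y$. Form the subspace $\Lambda(Y)$ for the pair $(N_2,K_2)$,
and call it $\Lambda_2$. Let $S$ be the central torus in $K_2$ whose Lie algebra
is the annihilator of $\Lambda_2$. By Lemma~\ref{weights},
\begin{equation}\label{constant}
\xi_z\in\Z\subseteq R(S)\qquad\text{for every }\xi\in K^0_{G_2}(Z).
\end{equation}
Applied to the product of $Z$ with the complexified adjoint representation, this
shows that $S$ centralizes $(G_2)_0$. Since $N_2$ normalizes $S$, the torus $S$
is normal in $G_2$.

\emph{We claim that $S$ acts trivially on $M$.} Suppose not. As $S$ is normal
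and $M/G_2$ is connected, $S$ acts nontrivially on every component of $M$. Put
$\theta=TM\otimes\C$. On each component $F$ of $M^S$, the character
$\theta_F\in R(S)$ of the fibers of $\theta$ is then a nonconstant Laurent
polynomial. Consider the sequence
$$r_j=\ind(\theta^jb)_z\in R(S),\qquad j=0,1,2,\dots$$
By \eqref{constant} each $r_j$ is an integer, and $r_0\ne0$ by
Lemma~\ref{key}(ii).

Let $\F$ be the fraction field of $R(S)$. Restriction
$K^0_S(M)\otimes_{R(S)}\F\to K^0_S(M^S)\otimes_{R(S)}\F$ is an isomorphism
\cite[Proposition~4.1]{Seg}. The class $b_z$ has compact support, so it is
nonzero on only finitely many components $F$. On each of them
$\theta-\theta_F$ acts nilpotently. Therefore $p(\theta)b_z$ vanishes over $\F$
for a polynomial of the form
$$p(t)=\prod_F(t-\theta_F)^n .$$
The index is $R(S)$-linear, so $(r_j)$ satisfies the linear recurrence with
characteristic polynomial $p$.

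The $r_j$ are rational, so the minimal recurrence polynomial of the sequence has
rational coefficients. It divides $p$, and it is not constant because
$r_0\ne0$. Hence some $\theta_F$ is algebraic over $\Q$. This is impossible for
a nonconstant Laurent polynomial, and the claim is proved.

By the claim and Lemma~\ref{key}(i), $S\subseteq D$. Let $\chi$ be a character
of $K_1$. Its pullback to $K_2$ is trivial on $S$, so it lies in $\Lambda_2$. It
is thus the restriction of a class $c\in H^2_{N_2'}(Y;\Q)$, for some open
subgroup $N_2'$ of finite index.

Put $D'=D\cap N_2'$ and $N_1'=N_2'/D'$, and consider the fibration
$$BD'\longrightarrow EN_2'\times_{N_2'}Y\longrightarrow EN_1'\times_{N_1'}Y .$$
We have $H^1(BD';\Q)=0$. Also $c$ vanishes on $BD'$, because $\chi$ is trivial
on $D_0$. So $c$ comes from a class in $H^2_{N_1'}(Y;\Q)$. That class restricts
to $\chi$, since $K_2\to K_1$ is onto. Thus $\Lambda(Y)=H^2(BK_1;\Q)$, as
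required.
\end{proof}

Together with Theorems~\ref{bundles} and~\ref{iso}, this proves
Theorem~\ref{main}.

\section{A Counterexample with Trivial Coefficients}

We now prove Theorem~\ref{counter}. Let $T=\T^2$, $\Gamma=SL_2(\Z)$ and
$G=T\rtimes\Gamma$. Write $R(T)=\Z[x^{\pm1},y^{\pm1}]$, let $\F$ be its fraction
field, and put $z=(xy)^{-1}$. Define $s,u\in\Gamma$ by their action on
characters:
$$s\colon x\mapsto y\mapsto x^{-1},\qquad u\colon x\mapsto y\mapsto z .$$
The group $\Gamma$ is the amalgam of $\Gamma_1=\langle s\rangle$ and
$\Gamma_2=\langle-1,u\rangle$ over $\Gamma_e=\{\pm1\}$. Put
$G_i=T\rtimes\Gamma_i$ for $i=1,2,e$.

Let $c(w)=(1+w)/(1-w)$. Then $c(w^{-1})=-c(w)$, and
$$c(x)c(y)+c(y)c(z)+c(z)c(x)=-1 .$$
This is the cotangent identity familiar from the theory of Dedekind sums. It
follows that $g=c(x)c(y)-c(x^2)c(y^2)$ is invariant under $-1\in\Gamma$ and
satisfies
\begin{equation}\label{periods}
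g+sg=0,\qquad g+ug+u^2g=0 .
\end{equation}

Let $V_e=V_1$ have a basis of weight vectors with weights $x^{\pm2},y^{\pm2}$.
Let $V_2\supseteq V_e$ have the further weights $z^{\pm2}$. Letting $\Gamma_i$
permute the basis makes $V_i$ a representation of $G_i$. Write $S_i$ for its
one-point compactification, and let $X$ be the double mapping cylinder of
$$G\times_{G_1}S_1\longleftarrow G\times_{G_e}S_e\longrightarrow
G\times_{G_2}S_2 .$$
Up to equivariant homotopy this is a $G$-complex. It maps to the Bass-Serre tree
of $\Gamma$, with fiber $S_e$ over the interior points of the base edge.

In this section $K^H_*$ denotes analytic $K$-homology for a compact group $H$.
By the localization theorem, $K^T_0(S_i)\otimes_{R(T)}\F$ has as a basis the
classes $[0]$ and $[\infty]$ of the two fixed points. Restriction to the open
edges gives the Mayer-Vietoris sequence
$$KK^G_1(C_0(X),\C)\overset\partial\longrightarrow K^{G_e}_0(S_e)
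\longrightarrow K_0^{G_1}(S_1)\oplus K_0^{G_2}(S_2),$$
in which the second map is given by induction. For
$\alpha\in KK^G_1(C_0(X),\C)$, let $\Phi(\alpha)\in\F$ be the coefficient of
$[0]$ in the restriction of $\partial\alpha$ to $T$.

\begin{lemma}\label{exotic}
There is a class $\alpha$ with $\Phi(\alpha)=12g$.
\end{lemma}

\begin{proof}
Let $A_i$ be the kernel of $K^T_0(S_i)\to K^T_0(\mathrm{pt})$. By Bott
periodicity it is free of rank one over $R(T)$. The coefficient of $[0]$
identifies it with $\prod_\omega(1-\omega)^{-1}R(T)\subseteq\F$, the product
being over the weights of $V_i$. These identifications respect the inclusions
$S_e\subseteq S_i$ and the actions of the groups $\Gamma_i$.

As $(1-x^2)(1-y^2)g\in R(T)$, the function $g$ corresponds to a class
$\xi\in A_e$. Induction from $T$ to $G_i$ is $\Gamma_i$-invariant. So by
\eqref{periods}, the image of $2\xi$ in $K_0^{G_1}(S_1)$ and the image of $3\xi$
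in $K_0^{G_2}(S_2)$ are zero. Therefore $\Ind_T^{G_e}(6\xi)=\partial\alpha$ for
some $\alpha$. Since $\xi$ is $\Gamma_e$-invariant, the restriction of
$\partial\alpha$ to $T$ is $12\xi$.
\end{proof}

\begin{lemma}\label{geometric}
For every odd cycle $(M,a,f)$, the function $\Phi(\mu(M,a,f))$ is a finite sum
of rational functions, each of which depends on a single character of $T$.
\end{lemma}

\begin{proof}
After a homotopy, the map from $M$ to the tree is smooth near an interior point
of the base edge and has that point as a regular value. Its preimage $\Sigma$ is
a compact $\Spin^c$ $T$-manifold without boundary. The restriction of
$\partial\mu(M,a,f)$ to $T$ is $\pm f_*(a|_\Sigma\cap[\Sigma])$.

Let $F$ be a component of $M^T$, and let $\Gamma_F\subseteq\Gamma$ be its
stabilizer. The weights of $T$ on the complexified normal bundle of $F$ and on
the determinant line bundle of $M$ along $F$ form a finite $\Gamma_F$-invariant
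set $\Omega_F$. Decompose $a|_F$ by weights into terms $\chi\otimes a_\chi$.

By the fixed point formula \cite{AS}, $\Phi(\mu(M,a,f))$ is a finite sum of
terms
\begin{equation}\label{local}
\pm\chi\int_{F\cap\Sigma}\ch(a_\chi)\,\Theta_F ,
\end{equation}
taken over the components $F$ that map to the fixed point $0$. Here $\Theta_F$
is a characteristic class on $F$. Its coefficients are rational functions of
characters in the rational span of $\Omega_F$.

If $\Omega_F\cup\{\chi\}$ spans a space of dimension at most one, then
\eqref{local} is a rational function of a single character.

Otherwise the stabilizer $\Gamma_{F,\chi}$ of $\chi$ in $\Gamma_F$ permutes a
finite spanning set of characters, so it is finite. Now
$$C_0(F)\rtimes(T\rtimes\Gamma_F)\cong
C_0\bigl(F\times\Hom(T,\T)\bigr)\rtimes\Gamma_F ,$$
and $a_\chi$ comes from the summand that belongs to the orbit of $\chi$. The
$K$-theory of this summand is $K^0_{\Gamma_{F,\chi}}(F)$. Hence $a_\chi$ has
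compact support in $F$. But $F\cap\Sigma$ bounds the part of $F$ that lies over
one half of the tree. By Stokes' theorem, \eqref{local} is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
A rational function of a character that is not a power of $x$ has no pole along
the curve $x=1$. So for any sum as in Lemma~\ref{geometric}, the polar part
along that curve has coefficients that do not depend on $y$. On the other hand
$g$ has a simple pole there, with
$$\bigl((1-x)g\bigr)\big|_{x=1}=2c(y)-c(y^2),$$
and this function is not constant. Thus no nonzero multiple of the class
$\alpha$ of Lemma~\ref{exotic} lies in the image of $\mu$.
\end{proof}

\section{The Baum-Connes Assembly Map}

Let $G$ be any Lie group. The analytic left-hand side of the Baum-Connes
conjecture \cite{BCH} is
$$K^{\mathrm{top}}_*(G;B)=\varinjlim_{X\subseteq\underline EG}
KK^G_*(C_0(X),B),$$
the limit being over the $G$-finite subcomplexes.

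For the geometric left-hand side we use the formulation in which a cycle is a
closed $G$-manifold $M$ with an arbitrary class in $K^*_G(TM;B)$, and cycles are
identified along the Gysin maps of all smooth $G$-maps. Compare
\cite[II.10]{Con} and \cite{CW}. Poincar\'e duality \cite{EMd} identifies
$K_G^*(TM;B)$ with $KK^G_*(C_0(M),B)$, and Gysin maps with pushforward maps. So
the group in question is
$$K^{\mathrm{geo}}_*(G;B)=\varinjlim_MKK^G_*(C_0(M),B),$$
the colimit over the category of closed $G$-manifolds.

The classifying maps $M\to\underline EG$ define a comparison map
$\lambda\colon K^{\mathrm{geo}}_*(G;B)\to K^{\mathrm{top}}_*(G;B)$. Carrillo
Rouse and Wang \cite{CW} ask for which Lie groupoids the corresponding map is an
isomorphism. For groups it always is.

\begin{theorem}\label{assembly}
For every Lie group $G$ and every separable $G$-$C^*$-algebra $B$, the map
$\lambda$ is an isomorphism.
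\end{theorem}

\begin{proof}
We first show that every $G$-complex $X$ maps to a closed $G$-manifold. By
Lemma~\ref{structure}, $X$ maps to $G\times_NY$ for some $Q$-complex $Y$. The
group $Q$ is tame, whether or not $G$ is, because $Q_0$ is contractible. By
Theorem~\ref{bundles} and Proposition~\ref{retract}, $Y$ maps to a closed
$Q$-manifold $M'$. Then $X$ maps to $G\times_NM'$.

Now let $X\subseteq\underline EG$ be a $G$-finite subcomplex, and choose a map
$X\to M$. The composition $X\to M\to\underline EG$ is homotopic to the
inclusion. So $\lambda$ is onto.

By taking disjoint unions, each element of $K^{\mathrm{geo}}_*(G;B)$ is
represented by one class on one manifold $M$. If $\lambda$ annihilates it, the
class vanishes under a map $M\to X$ to some $G$-complex. It then vanishes under
a composition $M\to X\to M''$ to a closed $G$-manifold, which we may deform to a
smooth map. So $\lambda$ is injective.
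\end{proof}

If one requires, as in \cite{BC}, that the classes on $TM$ be given by bundles
of finite rank, nothing changes for tame $G$, by Theorem~\ref{bundles}. We make
no claim about that variant for other groups.

Counterexamples to the Baum-Connes conjecture itself have recently been
announced \cite{OAI}. Our results concern only its left-hand side and do not
depend on its validity.

\end{document}
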